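\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[A formula for extending K\"ahler currents]{A formula for extending K\"ahler currents\\ with analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins and Tosatti proved that a K\"ahler current $\omega|_V+\ddb\vp$ with analytic singularities on a submanifold $V$ of a compact K\"ahler manifold $(X,\omega)$ extends to a K\"ahler current in the class $[\omega]$. We show that, for suitable constants $N$ and $B$, the function $\frac1{6N}\log(v^6+Bh)$ is the potential of such an extension. Here $v$ is any nonnegative $C^3$ extension of $e^{N\vp}$, and $h$ is a sum of squares of cut-off local equations of $V$. The proof is about a page of calculus. It uses no resolution of singularities, no approximation and no gluing of plurisubharmonic functions.
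\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact K\"ahler manifold and $V\subset X$ is a positive-dimensional compact complex submanifold. A \emph{K\"ahler current} in the class $[\omega|_V]$ is a current
\begin{equation}\label{T}
T=\omega|_V+\ddb\vp\ \geq\ \ve\,\omega|_V\qquad\text{for some }\ve\in(0,1],
\end{equation}
where $\vp\in L^1(V)$ is quasi-plurisubharmonic (quasi-psh). It has \emph{analytic singularities} if near each point of $V$
\begin{equation}\label{an}
\vp=c\log\sum_i|g_i|^2+\gamma,
\end{equation}
with finitely many holomorphic functions $g_i$, a smooth function $\gamma$, and a real constant $c>0$ that may depend on the neighbourhood. As usual, currents are restricted to $V$ by restricting their potentials.

\begin{thm}[Collins--Tosatti {\cite[Theorem 1.1]{CT}}]\label{CT}
Let $T$ be a K\"ahler current with analytic singularities on $V$ in the class $[\omega|_V]$. Then there is a K\"ahler current $\tilde T$ on $X$ in the class $[\omega]$ with $\tilde T|_V=T$.
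\end{thm}

\subsection*{Previous results}
The smooth case is in \cite{Sch} for rational classes and in \cite[Proposition 2.1]{CGZ13} in general. Coman, Guedj and Zeriahi extended arbitrary closed positive currents, even from singular subvarieties, when $[\omega]$ is rational \cite{CGZ13} or lies in the real N\'eron--Severi space \cite{CGZ22}. Ning, Wang and Zhou \cite{NWZ} extended arbitrary K\"ahler currents when a neighbourhood of $V$ retracts holomorphically onto $V$. We know of three proofs that cover all of Theorem \ref{CT}.

\begin{enumerate}
\item[(i)] Collins and Tosatti \cite{CT} glue local extensions one chart at a time by Richberg's method \cite{Ri}. They control the gluing near the poles by resolution of singularities.
\item[(ii)] Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang \cite[Theorem 1.3]{DRWXZ} simplify the Richberg gluing, and need only that $e^\vp$ is H\"older continuous.
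\item[(iii)] Ning, Pang, Sun, Wang and Zhou \cite{NPSWZ} recently proved the stronger theorem that every $\omega|_V$-psh function extends. Theirs is the simplest previous proof known to us. They approximate $\vp$ by a strictly decreasing sequence of smooth K\"ahler potentials and extend each one to a neighbourhood of $V$. They then glue each local extension into the preceding global function, using a barrier with logarithmic poles, and pass to the limit.
\end{enumerate}

\subsection*{What is new}
We give a closed formula for the extension (Theorem \ref{main}) and check it by differentiating twice. The earlier proofs first construct positive extensions near $V$ and then glue. We do neither: we start from an arbitrary nonnegative $C^3$ extension of $e^{N\vp}$, with no condition on its Levi form off $V$.

The proof consists of adding two pointwise inequalities, (A) and (B) below. Inequality (A) is a variant of the computation behind the Demailly--P\u aun function with logarithmic poles along $V$ \cite[Lemma 2.1]{DP}, which all three earlier proofs quote as an input. Inequality (B) comes from the mean value theorem, and it replaces everything else in those proofs. We prove both, and use no result from the literature beyond the basic properties of psh functions. The formula also displays the regularity of the extension (Section \ref{reg}). It does not recover the theorem of \cite{NPSWZ} for arbitrary singularities.

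Two further ideas are borrowed. Adding a large multiple of a squared distance, and combining potentials by the logarithm of a sum, are familiar from the smooth case \cite[Proposition 2.1]{CGZ13}. The operator $L_t$ below is the infinitesimal form of the classical criterion of Montel and Rad\'o (see \cite{Ra}): $\log f(\zeta)$ is subharmonic if and only if $|e^{t\zeta}|^2f(\zeta)$ is subharmonic for every $t\in\mathbb C$.

\section{The formula}

Cover $V$ by finitely many coordinate polydiscs $U_1,\dots,U_m$ of $X$, with coordinates $(z_j,w_j)$ such that $V\cap U_j=\{z_j=0\}$. Here $z_j$ and $w_j$ are tuples. Put $U_0=X\setminus V$ and $z_0=1$. Fix a smooth partition of unity $\chi_0,\dots,\chi_m$ with $\supp\chi_j\subset U_j$, and set
\[
Z=(\chi_0z_0,\dots,\chi_mz_m),\qquad h=|Z|^2=\sum_j\chi_j^2|z_j|^2 .
\]
The function $h$ is smooth on $X$ and vanishes exactly on $V$.

\begin{thm}\label{main}
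There is a constant $K\geq1$, depending only on $\omega$, the charts and the $\chi_j$, with the following property. Let $\vp$ satisfy \eqref{T}, let $N>0$, and let $v\geq0$ be a $C^3$ function on $X$ with $v|_V=e^{N\vp}$. Then for every sufficiently large $B$ the function
\[
\boxed{\ \Phi=\frac1{6N}\log\bigl(v^6+Bh\bigr)\ }
\]
is quasi-psh on $X$ and satisfies
\[
\Phi|_V=\vp,\qquad \omega+\ddb\Phi\geq\Bigl(\ve-\frac K{6N}\Bigr)\omega .
\]
\end{thm}

\begin{proof}[Theorem \ref{main} implies Theorem \ref{CT}]
Cover $V$ by finitely many open sets on which \eqref{an} holds. Choose $N>K/(6\ve)$ so large that $Nc>3$ on each of them. Then $e^{N\vp}=e^{N\gamma}\bigl(\sum|g_i|^2\bigr)^{Nc}$ is $C^3$ on $V$, and $v=\sum_{j\geq1}\chi_j\,e^{N\vp(w_j)}$ is a nonnegative $C^3$ extension of it to $X$. Take $\tilde T=\omega+\ddb\Phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $\xi\in T^{1,0}X$ write $f'=\partial f(\xi)$, and let $Lf=\sum f_{\alpha\bar\beta}\,\xi_\alpha\bar\xi_\beta$ be the Levi form. Lengths are measured with $\omega$, so that $\ddb f\geq-\lambda\omega$ means $Lf\geq-\lambda|\xi|^2$ for all $\xi$. For a real $C^2$ function $f$ and a number $t\in\mathbb C$ put
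\[
L_tf=Lf-2\re(\bar t f')+|t|^2f .
\]
This expression is linear in $f$, and
\begin{equation}\label{log}
L_tf=f\,L\log f\qquad\text{when } f>0 \text{ and } t=f'/f .
\end{equation}
Put $Y=(\chi_0z_0',\dots,\chi_mz_m')$, and define $a,b\geq0$ by
\[
a^2=v^6+v^4|6v'-tv|^2,\qquad b^2=|Z|^2+|Y-tZ|^2 .
\]
We claim that for all unit vectors $\xi$ and all $t\in\mathbb C$,
\begin{align}
L_th&\ \geq\ \tfrac12b^2-Kh, \tag{A}\\
L_t(v^6)&\ \geq\ a^2-Cab-\bigl(6N(1-\ve)+1\bigr)v^6. \tag{B}
\end{align}
All constants are independent of $\xi$, of its base point, and of $t$. The constant $C>0$ may depend on $v$, $N$ and $\ve$, but $K$ does not.

\subsection*{Proof of (A)}
Drop the index $j$. Since $z$ is holomorphic, the product rule and the inequality $4xy\leq\frac12x^2+8y^2$ give
\begin{align*}
L_t(\chi^2|z|^2)
&=\chi^2|z'-tz|^2+4\chi\re\bigl(\overline{\chi'}\,\langle z'-tz,z\rangle\bigr)+|z|^2L(\chi^2)\\
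&\geq\tfrac12\chi^2|z'-tz|^2-\bigl(8|\chi'|^2+|L(\chi^2)|\bigr)|z|^2 .
\end{align*}
The tuples $z_j$ and $z_k$ locally generate the same ideal, so $|z_j|\leq C_1|z_k|$ on the compact set $\supp\chi_j\cap\supp\chi_k$. Hence $|z_j|\leq C_1\sum_k\chi_k|z_k|\leq C_2\sqrt h$ on $\supp\chi_j$. Summing over $j$ gives $L_th\geq\frac12|Y-tZ|^2-C_3h$, which implies (A) with $K=C_3+1$.

\subsection*{Proof of (B)}
Consider the $C^1$ function
\[
G=v\,Lv-|v'|^2+N(1-\ve)v^2|\xi|^2\qquad\text{on }T^{1,0}X .
\]
For $|\xi|=1$, expanding both sides shows that
\begin{equation}\label{six}
\begin{aligned}
L_t(v^6)&=6v^4\bigl(v\,Lv-|v'|^2\bigr)+v^4|6v'-tv|^2\\
&=6v^4G+a^2-\bigl(6N(1-\ve)+1\bigr)v^6 .
\end{aligned}
\end{equation}
So we must show that $6v^4G\geq-Cab$.

First, $G\geq0$ on $T^{1,0}V$. Indeed, where $v>0$ we have $G=Nv^2\bigl(L\vp+(1-\ve)|\xi|^2\bigr)$, which is nonnegative by \eqref{T}. Where $v=0$, the function $v$ has a minimum, so $v'=0$ and $G=0$.

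For $j\geq1$, the functions $(z_j,w_j,z_j',w_j')$ are coordinates on $T^{1,0}U_j$ in which $T^{1,0}V=\{z_j=z_j'=0\}$. Comparing with the point $(0,w_j,0,w_j')$, the mean value theorem gives
\[
G\geq-C_4\bigl(|z_j|+|z_j'|\bigr)
\]
on the compact set of unit vectors over $\supp\chi_j$. This also holds for $j=0$, because $z_0=1$. Multiplying by $\chi_j$ and summing, we get
\begin{equation}\label{mvt}
G\geq-C_5\bigl(|Z|+|Y|\bigr).
\end{equation}

Finally, $v^3$ and $v^2|6v'-tv|$ are at most $a$, while $|Z|$ and $|Y-tZ|$ are at most $b$. So the identity
\[
v^4Y=v^4(Y-tZ)-v^3(6v'-tv)Z+6v'v^3Z
\]
gives $v^4(|Z|+|Y|)\leq(3v+6|v'|)\,ab$. Since $v$ and $v'$ are bounded, \eqref{mvt} yields $6v^4G\geq-Cab$. By \eqref{six}, this proves (B).

\subsection*{Conclusion}
Let $B\geq C^2/2$ and $u=v^6+Bh$. Then $a^2-Cab+\frac B2b^2\geq(a-\frac C2b)^2\geq0$, so (A) and (B) give
\[
L_tu=L_t(v^6)+B\,L_th\ \geq\ -\bigl(6N(1-\ve)+K\bigr)u\qquad\text{for all }t\in\mathbb C .
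\]
The zero set of $u$ is the closed, nowhere dense set $P=\{x\in V:\vp(x)=-\infty\}$. Off $P$, take $t=u'/u$. By \eqref{log}, the function $\Phi=\frac1{6N}\log u$ satisfies
\[
\ddb\Phi\geq-\lambda\omega\quad\text{on }X\setminus P,\qquad\text{where }\lambda=1-\ve+\frac K{6N}.
\]
Write $\omega=\ddb\rho$ locally. The function $\Phi+\lambda\rho$ is upper semicontinuous and is psh off $P$. On $P$ it equals $-\infty$, so the sub-mean value inequality is trivial there. Hence it is psh, and $\omega+\ddb\Phi\geq(1-\lambda)\omega$ as currents on all of $X$. On $V$ we have $h=0$ and $v^6=e^{6N\vp}$, so $\Phi|_V=\vp$. \qed

\section{Regularity of the extension}\label{reg}

This section is not needed for Theorem \ref{CT}. The formula shows that $\Phi$ has the same polar set $P$ as $\vp$, and that $\Phi$ is $C^3$ on $X\setminus P$.

Suppose now that the exponents $c$ in \eqref{an} are all rational, or all equal. Then $N$ can be chosen so that each $Nc$ is an integer, and the function $v$ constructed in Section 2 is smooth. Thus $e^{6N\Phi}$ is smooth on $X$, and $\tilde T$ is a smooth K\"ahler metric on $X\setminus P$.

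Moreover, near a point of $V\cap U_j$ we have $v=e^{N\vp(w_j)}+O(|z_j|)$, and $h$ is comparable to $|z_j|^2$. So $v^6+Bh$ is comparable to $e^{6N\vp(w_j)}+|z_j|^2$, and therefore
\[
\Phi=\frac1{6N}\log\Bigl(\sum_i\bigl|g_i(w_j)^{6Nc}\bigr|^2+|z_j|^2\Bigr)+O(1).
\]
That is, $\tilde T$ has analytic singularities with bounded remainder. Extensions with this last property were obtained earlier in \cite[Theorem 1.3]{DRWXZ}.

\end{document}
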